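# Orbifold data in finite ribbon categories: modularity without semisimplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mulevičius and Runkel proved that a simple orbifold datum $\mathbb A$ in a modular fusion category $\mathcal C$ yields a modular fusion category $\mathcal C_{\mathbb A}$. We treat an arbitrary finite ribbon category $\mathcal C$, and we also drop the separability and bubble axioms of $\mathbb A$. We compute the Müger centre of $\mathcal C_{\mathbb A}$ and determine exactly when $\mathcal C_{\mathbb A}$ is modular. It is modular whenever $\mathcal C$ is, whether or not $\mathcal C$ is semisimple. The categories obtained from a modular $\mathcal C$ are exactly those ribbon Witt equivalent to it. The key step is that every orbifold datum has a unit, although the axioms do not mention one.

## 1. Introduction

The field $k$ is algebraically closed, of any characteristic. Finite tensor categories [EGNO] need not be semisimple. The Müger centre $\mathcal C'$ of a finite ribbon category $\mathcal C$ consists of the objects whose double braiding with every object is trivial. We call $\mathcal C$ *modular* if every object of $\mathcal C'$ is a sum of copies of $\mathbf 1$. This is equivalent to the other usual definitions [Sh1]. We write $\mathcal C^{\rm rev}$ for $\mathcal C$ with inverse braiding and twist.

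### Known results

Orbifold data $\mathbb A=(A,T,\alpha,\bar\alpha,\psi,\phi)$ in ribbon categories were introduced by Carqueville, Runkel and Schaumann [CRS].

* Mulevičius and Runkel [MR, Thm. 3.17] proved that if $\mathcal C$ is a modular **fusion** category and $\mathbb A$ is simple, then $\mathcal C_{\mathbb A}$ is a modular fusion category of dimension $\operatorname{Dim}\mathcal C/(\phi^4(\operatorname{tr}\psi^4)^2)$.
* Mulevičius [Mul] proved that two modular **fusion** categories are related by an orbifold datum if and only if they are Witt equivalent. He deduced that $\mathbb A$ can be replaced by some unital datum with an equivalent $\mathcal C_{\mathbb A}$.
* The ribbon category $\mathcal C_{\mathbb A}$ is defined for any additive idempotent-complete ribbon category. In that generality, Heinrich, Plavnik, Runkel and Watkins [HPRW] identify it with an equivariantisation for data coming from $G$-crossed categories. Carqueville and Haake [CH] obtained this identification independently.
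* Without semisimplicity, modularity is known for particular constructions: Drinfeld centres [Sh2], relative centres [LW1] and local modules [LW2, SY].

I know of no modularity theorem for general orbifold data in non-semisimple or degenerate categories.

### New results

Section 3 defines *weak orbifold data* $(A,T,a)$. The symmetric Frobenius algebra $A$ need not be separable, and the bubble axiom (O8) of [MR] is replaced by a faithfulness condition. Every orbifold datum gives a weak one with the same ribbon category $\mathcal C_{\mathbb A}$.

**Theorem A.** *Let $\mathcal C$ be a finite ribbon category, and let $\mathbb A$ be a simple orbifold datum, or a simple weak orbifold datum, in $\mathcal C$.*

1. *The category of left $A$-modules, with product $X\star Y=T\otimes_{A\otimes A}(X\otimes Y)$, is an indecomposable pivotal finite multitensor category. In particular it has a unit. Let $\mathcal S$ be one of its diagonal components.*
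2. *$\mathcal C_{\mathbb A}$ is a finite ribbon category. It is equivalent to the centraliser of the image of a braided pivotal functor $\mathcal C^{\rm rev}\to\mathcal Z(\mathcal S)$.*
3. *The assignment $V\mapsto V\otimes A$ defines a surjective tensor functor $J:\mathcal C'\to(\mathcal C_{\mathbb A})'$. Let $E\in\mathcal C'$ be the value of its right adjoint on $\mathbf 1$. Then $E$ is a commutative algebra, and*
$$(\mathcal C_{\mathbb A})'\simeq(\mathcal C')_E,\qquad \operatorname{FPdim}\mathcal C_{\mathbb A}=\frac{\operatorname{FPdim}(E)\,(\operatorname{FPdim}\mathcal S)^2}{\operatorname{FPdim}\mathcal C}.$$
*Thus $\mathcal C_{\mathbb A}$ is modular if and only if every $J(V)$ is a sum of copies of the unit.*
4. *If $\mathcal C$ is modular, then $\mathcal C_{\mathbb A}$ is modular, $\mathcal S$ is spherical, and $\mathcal C^{\rm rev}\boxtimes\mathcal C_{\mathbb A}\simeq\mathcal Z(\mathcal S)$ as ribbon categories.*

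**Theorem B.** *For modular categories $\mathcal C,\mathcal D$, not necessarily semisimple, the following are equivalent.*

1. *$\mathcal D\simeq\mathcal C_{\mathbb A}$ as ribbon categories, for a simple weak orbifold datum $\mathbb A$ in $\mathcal C$.*
2. *$\mathcal C^{\rm rev}\boxtimes\mathcal D\simeq\mathcal Z(\mathcal S)$ as ribbon categories, for a spherical finite tensor category $\mathcal S$.*

**Theorem C.** *Let $\mathcal C$ be a ribbon fusion category with $\operatorname{Dim}\mathcal C\neq0$, not necessarily modular, and let $\mathbb A$ be a simple orbifold datum. Then $\mathcal C_{\mathbb A}$ is fusion, $\operatorname{tr}_{\mathcal C}\psi^4\ne0$, and*
$$\operatorname{Dim}\mathcal C_{\mathbb A}=\frac{\dim(E)\,\operatorname{Dim}\mathcal C}{\phi^4\,(\operatorname{tr}_{\mathcal C}\psi^4)^2}.$$

For a modular fusion category we have $E=\mathbf 1$, and Theorems A and C give back [MR, Thm. 3.17]. The proofs use neither that theorem nor the results of [Mul]. The idea that $\mathcal C_{\mathbb A}$ should be a centraliser comes from [MR, Rem. 1.3], where it is credited to Penneys and Reutter. It was proved for modular fusion categories in [Mul].

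## 2. Preliminaries

We take $\mathcal C$ strict, with braiding $c$. Objects of a Drinfeld centre are pairs $(Z,\gamma)$ with $\gamma_X:Z\otimes X\to X\otimes Z$.

### 2.1. Quoted results

**(F1)** For a finite tensor category $\mathcal S$, the centre $\mathcal Z(\mathcal S)$ is a finite tensor category with trivial Müger centre and Frobenius–Perron dimension $(\operatorname{FPdim}\mathcal S)^2$ [EGNO, Thm. 7.16.6, Prop. 8.6.3], [Sh1].

Let $\mathcal M$ be a finite multitensor category with unit $\bigoplus u_i$, where the $u_i$ are simple, and put $\mathcal M_{ij}=u_i\otimes\mathcal M\otimes u_j$. If $\mathcal M$ is indecomposable, then all $\mathcal M_{ij}$ are non-zero and projection is a braided equivalence $\mathcal Z(\mathcal M)\to\mathcal Z(\mathcal M_{ii})$ [KZ, Thm. 2.5.1].

**(F2)** Let $\mathcal B$ be a braided finite tensor category with trivial Müger centre, and let $\mathcal K$ be a full tensor subcategory closed under subquotients. Its centraliser $\mathcal K^c$ is another such subcategory, $\mathcal K^{cc}=\mathcal K$, and $\operatorname{FPdim}\mathcal K\cdot\operatorname{FPdim}\mathcal K^c=\operatorname{FPdim}\mathcal B$ [Sh1, §4].

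**(F3)** A tensor functor $F:\mathcal B\to\mathcal K$ between finite tensor categories is *surjective* if every object is a subquotient of some $F(V)$. Its right adjoint $I$ is then exact and faithful, and $\operatorname{FPdim}I(\mathbf 1)=\operatorname{FPdim}\mathcal B/\operatorname{FPdim}\mathcal K$. If this ratio is $1$, then $F$ is an equivalence [EGNO, §§6.1–6.3]. If $F$ is braided, then $I(\mathbf 1)$ is a commutative algebra and $\mathcal K\simeq\mathcal B_{I(\mathbf 1)}$ [BN, Prop. 6.1].

**(F4)** A *non-degenerate trace* on a finite abelian category is a cyclic family of linear maps $\mathsf t_P:\operatorname{End}(P)\to k$, for $P$ projective, such that all pairings $\operatorname{Hom}(X,P)\times\operatorname{Hom}(P,X)\to k$ are perfect.

A pivotal finite tensor category is *spherical*, in the sense of Douglas, Schommer-Pries and Snyder, if and only if it has such a trace that is invariant under left and right partial traces [SS]. This holds if and only if its centre, with the induced pivotal structure, is modular [MW]. Modular categories are unimodular [ENO], hence spherical [SS].

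### 2.2. Bimodules as functors

Let $A$ be an algebra in $\mathcal C$, and let $\mathcal M$ be its category of left modules. It is a finite abelian category and a right $\mathcal C$-module category through $K_VX=X\otimes V$. We call module functors and module transformations *$\mathcal C$-linear*. The object $X\otimes Y$ is an $A\otimes A$-module by means of $c_{A,X}$.

Every module is the cokernel of a map between free modules $A\otimes V$. The Eilenberg–Watts argument, evaluation at $A$, therefore gives the following dictionary.

* $A$-$A$-bimodules $N$ correspond to right exact $\mathcal C$-linear endofunctors $NX=N\otimes_AX$.
* $A$-$(A\otimes A)$-bimodules $T$ correspond to bifunctors $\star$, right exact in each variable, with $\mathcal C$-linear structures
$$\beta^1_V:K_V(X\star Y)\to K_VX\star Y,\qquad\beta^2_V:K_V(X\star Y)\to X\star K_VY$$
such that
$$\beta^1_W\beta^2_V=\beta^2_V\beta^1_W\,(1\otimes c_{V,W})\quad\text{on }(X\star Y)\otimes V\otimes W.\tag{1}$$
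For $X\star Y=T\otimes_{A\otimes A}(X\otimes Y)$, the map $\beta^1_V$ is induced by $c_{Y,V}$, and $\beta^2_V$ is the identity. Conversely $T=A\star A$, and (1) says that its two right actions form an $A\otimes A$-action.
* Maps of $A$-$A^{\otimes n}$-bimodules correspond to natural transformations that are $\mathcal C$-linear in each variable.

In particular, $L_X=X\star-$ and $R_Y=-\star Y$ are $A$-$A$-bimodules. In the notation of [MR] they are $T\otimes_1X$ and $T\otimes_2Y$.

### 2.3. Duals

Let $A,B$ be symmetric Frobenius algebras and $N$ an $A$-$B$-bimodule. There are unique bimodule maps
$$\epsilon:N\otimes_BN^*\to A,\qquad\epsilon':N^*\otimes_AN\to B$$
whose composites with the Frobenius forms are the evaluations of $\mathcal C$. Since $A\cong A^*$ and $B\cong B^*$ as bimodules, these maps make $N^*$ represent $\operatorname{Hom}(N\otimes_B-,A)$ and $\operatorname{Hom}(-\otimes_AN,B)$.

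Call $N$ *dualisable* if it has both adjoints in the bicategory of bimodules. Then $\epsilon,\epsilon'$ are the counits of adjunctions $N\dashv N^*\dashv N$. We denote the units by $\eta:1\to N^*N$ and $\eta':1\to NN^*$. The functors $N$ and $N^*$ are exact.

These adjunctions make the dualisable bimodules a pivotal bicategory. Indeed, both duals of a map $f$ equal $f^*$. Both comparison maps $P^*\otimes_BN^*\to(N\otimes_BP)^*$ are obtained by inserting the copairing of $B$ between $N$ and $P$. Let $\mathcal E$ be the pivotal category of dualisable $A$-$A$-bimodules.

An isomorphism $\sigma:NH\to HN$ in $\mathcal E$ has two *mates*:
$$(N^*H\epsilon)(N^*\sigma N^*)(\eta HN^*):HN^*\to N^*H,$$
$$(\epsilon'HN^*)(N^*\sigma^{-1}N^*)(N^*H\eta'):N^*H\to HN^*.$$
Call $\sigma$ *rotatable* if they are mutually inverse. The mates of $\sigma^{-1}:HN\to NH$ are the duals of those of $\sigma$. Hence $\sigma$ is rotatable if and only if $\sigma^{-1}$ is.

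## 3. Weak orbifold data

**Definition 3.1.** A *weak orbifold datum* consists of a symmetric Frobenius algebra $A$, an $A$-$(A\otimes A)$-bimodule $T$ for which all $L_X,R_X$ are dualisable, and a bimodule isomorphism
$$a:X\star(Y\star Z)\to(X\star Y)\star Z.$$
They must satisfy four conditions.

**(W1)** The map $a$ satisfies the pentagon identity.

**(W2)** The map $a:L_XR_Y\to R_YL_X$ is rotatable for all $X,Y$.

**(W3)** For all $X,Y,Z$, the following maps are mutually inverse:
$$\kappa:\ R_Y^*X\star Z\xrightarrow{1\star\eta'}R_Y^*X\star(Y\star L_Y^*Z)\xrightarrow{a}(R_Y^*X\star Y)\star L_Y^*Z\xrightarrow{\epsilon\star1}X\star L_Y^*Z,$$
$$\bar\kappa:\ X\star L_Y^*Z\xrightarrow{\eta'\star1}(R_Y^*X\star Y)\star L_Y^*Z\xrightarrow{a^{-1}}R_Y^*X\star(Y\star L_Y^*Z)\xrightarrow{1\star\epsilon}R_Y^*X\star Z.$$

**(W4)** The functors $L_A$, $L_A^*$ and $R_A$ are faithful.

By (W1) we may suppress $a$ from the notation.

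**Definition 3.2.** An object of $\mathcal C_{\mathbb A}$ is an $A$-$A$-bimodule $M$ with bimodule isomorphisms
$$t_{X,Y}:M(X\star Y)\to MX\star Y,\qquad b_{X,Y}:M(X\star Y)\to X\star MY$$
such that
$$\begin{aligned}
t_{X,Y\star Z}&=(t_{X,Y}\star Z)\,t_{X\star Y,Z},\\
(X\star t_{Y,Z})\,b_{X,Y\star Z}&=(b_{X,Y}\star Z)\,t_{X\star Y,Z},\\
b_{X\star Y,Z}&=(X\star b_{Y,Z})\,b_{X,Y\star Z}.
\end{aligned}\tag{2}$$
Morphisms are bimodule maps compatible with $t$ and $b$. The tensor product is composition, with unit $(A,\mathrm{id},\mathrm{id})$. The datum is *simple* if the unit has endomorphism algebra $k$.

For two objects, define
$$\Omega_{M,N}:\ MN(X\star Y)\xrightarrow{Mt^N}M(NX\star Y)\xrightarrow{b^M}NX\star MY\xrightarrow{(t^N)^{-1}}N(X\star MY)\xrightarrow{(Nb^M)^{-1}}NM(X\star Y).$$

**Lemma 3.3.** *An orbifold datum in $\mathcal C$ determines a weak orbifold datum. The category defined in [MR] is the full monoidal subcategory of $\mathcal C_{\mathbb A}$ on the objects for which $t:MR_A\to R_AM$ and $b:ML_A\to L_AM$ are rotatable.*

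Section 5 shows that this subcategory is all of $\mathcal C_{\mathbb A}$.

*Proof.* We first absorb $\psi$ into the notation. Give $A$ the Frobenius form $\varepsilon\circ\psi^2$, where $\varepsilon$ is its counit. All bimodules are dualisable because $A$ is separable.

Rescale $N^*$ by $\psi_l\psi_r$, the left and right actions of $\psi$. Each duality map of §2.3 is then the usual one for a $\Delta$-separable algebra, multiplied by $\psi$ on the inner $A$-action and by $\psi^{-1}$ on the outer one. These are the duality maps of [MR, §3.2].

For a map $f$ between two relative tensor products, let $\hat f$ be $f$ with one $\psi$ inserted at $\otimes_A$ in the source and one in the target. With the duality maps just described, a mate of $\hat f$ is the hat of the ordinary mate of $f$. Put $a=\hat\alpha$, $t=\hat\tau_1$ and $b=\hat\tau_2$. This absorbs the $\psi$-insertions in the following axioms of [MR], and those in the tensor product.

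| Axioms of [MR] | Present notation |
|---|---|
| (O1) | (W1) |
| (O2), (O3) | $\hat{\bar\alpha}=a^{-1}$ |
| (O4)–(O7) | (W2) and (W3), with all modules equal to $A$ |
| (T1)–(T3) | the identities (2) |
| (T4), (T5) | $\hat{\bar\tau}_1=t^{-1}$ and $\hat{\bar\tau}_2=b^{-1}$ |
| (T6), (T7) | $t:MR_A\to R_AM$ and $b:ML_A\to L_AM$ are rotatable |

It remains to extend (W2) and (W3) to all modules, and to prove (W4).

*(W2).* For fixed $X$, the two mates of $a:L_XR_Y\to R_YL_X$ are natural and $\mathcal C$-linear in $Y$. So rotatability for $(X,A)$ implies rotatability for all $(X,Y)$. The same argument applied to $a^{-1}$ extends the condition in the variable $X$.

*(W3).* The maps $\kappa,\bar\kappa$ are natural in all three variables and $\mathcal C$-linear in $X$ and $Z$. By separability, every module is a retract of a free one. We may therefore take $X=Z=A$ and $Y=A\otimes V$. Put $S=T\otimes V$. Omitting the $\psi$'s and the projectors onto relative tensor products, $\kappa$ is
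$$\kappa_V=(1_T\otimes\widetilde{\rm ev}_S\otimes1_{S^*})(\alpha\otimes1_{V\otimes S^*\otimes S^*})(1_T\otimes c_{S,S^*}^{-1}\otimes1_{S^*})(1_{T\otimes S^*}\otimes{\rm coev}_S).$$
The map $\bar\kappa_V$ is the reflected diagram, containing $\bar\alpha$ and $c_{S,S^*}$. Pulling the $V$-strand out of these diagrams gives
$$\kappa_V=(1\otimes c_{T^*,V^*})(\kappa_{\mathbf 1}\otimes\theta_{V^*})(1\otimes c_{V^*,T^*}),$$
$$\bar\kappa_V=(1\otimes c_{V^*,T^*}^{-1})(\bar\kappa_{\mathbf 1}\otimes\theta_{V^*}^{-1})(1\otimes c_{T^*,V^*}^{-1}),$$
where $\theta$ is the twist. These maps are mutually inverse because $\kappa_{\mathbf 1}$ and $\bar\kappa_{\mathbf 1}$ are.

*(W4).* Axiom (O8) says that the three partial traces of $T$ with $\psi$-insertions, each leaving one $A$-action open, are invertible. They exhibit the identity functor as a retract of $L_AL_A^*$, of $R_A^*R_A$ and of $L_A^*L_A$. This gives the three faithfulness statements. ∎

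## 4. Every orbifold datum has a unit

By [EGNO, Def. 2.1.1 and §2.2], the category $(\mathcal M,\star,a)$ is monoidal as soon as there is an object $u$ with $L_u\cong\mathrm{id}\cong R_u$. One chooses an isomorphism $\iota:u\star u\to u$ and defines the unit constraints by $u\star l_X=\iota\star X$ and $r_X\star u=X\star\iota$.

Since $a$ is $\mathcal C$-linear, these equations show that $l$ and $r$ are $\mathcal C$-linear. So $L$ and $R$ are then faithful monoidal functors from $\mathcal M$ to bimodules, with $R$ reversing the order of products.

**Proposition 4.1.** *Let $A$ be symmetric Frobenius, and let $(T,a)$ satisfy (W1). Then $(A,T,a)$ is a weak orbifold datum if and only if $(\mathcal M,\star,a)$ is a rigid monoidal category with a pivotal structure for which both $L$ and $R$ are pivotal.*

The principle that adjunctions can force the existence of a unit appears, with different axioms, in work of Stroiński [St].

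*Proof.* Assume that $(A,T,a)$ is a weak orbifold datum. Then $\star$ is exact in each variable.

**Step 1: two natural monomorphisms.** Put $B=R_A^*A$, with counit $e:B\star A\to A$. By (W2), the adjunct $X\star B\to R_A^*(X\star A)$ of $X\star e$ is invertible. Composing $\eta_X$ with its inverse gives a natural map
$$\rho_X:X\to X\star B,\qquad(X\star e)(\rho_X\star A)=\mathrm{id}.$$
It is monic because $R_A$ is faithful.

By (W3), the map $\kappa_Z=(e\star1)(B\star\eta'_Z):B\star Z\to A\star L_A^*Z$ is invertible. Put
$$\lambda_Z=\kappa_Z^{-1}\eta'_Z:Z\to B\star Z.$$
This map is natural, and it is monic because $L_A^*$ is faithful.

We have
$$(X\star\kappa_Z)(\rho_X\star Z)=(X\star e\star1)(\rho_X\star A\star1)(X\star\eta'_Z)=X\star\eta'_Z.$$
Therefore
$$\rho_X\star Z=X\star\lambda_Z.\tag{3}$$
It follows that $A\star\lambda_{X\star Z}=\rho_A\star X\star Z=A\star\lambda_X\star Z$. Similarly, $\rho_{X\star Z}\star A=X\star\rho_Z\star A$. By (W4),
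$$\lambda_{X\star Z}=\lambda_X\star Z,\qquad\rho_{X\star Z}=X\star\rho_Z.\tag{4}$$

**Step 2: the unit.** We claim that $\lambda_X$ is the equaliser of $\lambda_{B\star X}$ and $B\star\lambda_X$. It equalises them by naturality. Let $q:B\star X\to Q$ be its cokernel, and suppose $z$ equalises the two maps. Then
$$\lambda_Q\,qz=(B\star q)\lambda_{B\star X}z=(B\star q)(B\star\lambda_X)z=0.$$
So $qz=0$, and $z$ factors through $\lambda_X$. This proves the claim. In the same way, $\rho_X$ is the equaliser of $\rho_{X\star B}$ and $\rho_X\star B$.

Define
$$u=\ker(\lambda_B-\rho_B:\ B\to B\star B).$$
Exactness of $\star$, together with (3) and (4), gives natural isomorphisms
$$u\star X\cong\ker(\lambda_{B\star X}-B\star\lambda_X)\cong X,\qquad X\star u\cong\ker(\rho_X\star B-\rho_{X\star B})\cong X.$$
Thus $\mathcal M$ is monoidal.

**Step 3: duals from $L$.** The functor $L$ identifies $\mathcal M$ with the category of right $\mathcal M$-module endofunctors of $\mathcal M$.

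The first mate of $a$ is a lax module structure on $L_X^*$, compatible with $\eta,\epsilon$. The second is an oplax module structure, compatible with $\eta',\epsilon'$. By (W2) they are mutually inverse. So $L_X^*$ is a module functor, and all four adjunction maps are module transformations.

Hence $L_X^*\cong L_{X^\vee}$ for $X^\vee=L_X^*u$, and the four adjunction maps come from four duality maps between $X$ and $X^\vee$. The isomorphism $L_X^*\cong L_{X^\vee}$ is the canonical comparison of two $\mathcal C$-linear right adjoints, so it is $\mathcal C$-linear.

The functor $L$ is faithful and monoidal, and $\mathcal E$ is pivotal. Therefore these duality maps form a pivotal structure on $\mathcal M$, and $L$ is pivotal.

**Step 4: duals from $R$.** The same argument gives $R_Y^*\cong R_{Y^\circ}$ for a second two-sided dual $Y^\circ$ of $Y$. Under these identifications,
$$\kappa=X\star f\star Z,\qquad\bar\kappa=X\star g\star Z.$$
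Here $f:Y^\circ\to Y^\vee$ is the canonical comparison of left duals, and $g:Y^\vee\to Y^\circ$ is the canonical comparison of right duals. So (W3) says that one isomorphism $Y^\circ\cong Y^\vee$ respects all four duality maps. This means that $R$ is pivotal.

**Converse.** Suppose $\mathcal M$ is pivotal and $L,R$ are pivotal. Then $L_X$ and $R_X$ are dualisable, and their adjunctions are given by the duality maps of $X$. By the zigzag identities, the maps in (W2) and (W3) are associators and their inverses. So (W2) and (W3) hold.

The unit $u$ is a quotient of a free module $A\otimes V$, and this module is isomorphic to both $K_Vu\star A$ and $A\star K_Vu$. Hence each of $A\star X=0$ and $X\star A=0$ forces $X=0$. Dualising, $u$ embeds in $(K_Vu)^\vee\star A^\vee$, so $A^\vee\star X=0$ also forces $X=0$. Exactness now gives (W4). ∎

## 5. The category $\mathcal C_{\mathbb A}$ as a centraliser

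Fix a weak orbifold datum. We suppress the unit constraints of $\mathcal M$.

**Proposition 5.1.** *There is an exact braided pivotal functor $K:\mathcal C^{\rm rev}\to\mathcal Z(\mathcal M)$ such that $\mathcal C_{\mathbb A}$ is monoidally equivalent to the centraliser of its image. The induced braiding and pivotal structure make $\mathcal C_{\mathbb A}$ ribbon. For an orbifold datum, this is the ribbon category of [MR].*

*Proof.* **Step 1: forgetting $\mathcal C$-linearity.** Let $\mathcal T$ be the monoidal category of triples $(M,t,b)$ satisfying (2), where $M$ is any $k$-linear endofunctor and $t,b$ are natural isomorphisms. As in [MR, Prop. 4.4], the functor
$$\mathcal Z(\mathcal M)\to\mathcal T,\qquad(Z,\gamma)\mapsto(L_Z,\ t=\mathrm{id},\ b_{X,Y}=\gamma_X\star Y)$$
is a monoidal equivalence.

To see this, take $(M,t,b)$ and put $Z=Mu$. By the first identity in (2), the isomorphism $t_{u,-}:M\to L_Z$ carries $t$ to the identity. The second identity then gives $b_{X,Y}=\gamma_X\star Y$ with $\gamma_X=b_{X,u}$. The third is the hexagon for $\gamma$. A transformation $L_Z\to L_W$ respects $t$ exactly when it has the form $L_f$. It then respects $b$ exactly when $f$ respects the half-braidings.

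For $M=L_Z$ and $N=L_W$, the hexagon gives $\Omega_{M,N}=\gamma_W\star X\star Y$. So the braiding $\sigma$ transported to $\mathcal T$ is determined by
$$(\sigma_{M,N})_{X\star Y}=\Omega_{M,N}.\tag{5}$$

**Step 2: the functor $K$.** The triple $(K_V,\beta^1_V,\beta^2_V)$ lies in $\mathcal T$, because for this triple (2) expresses the $\mathcal C$-linearity of $a$ in its three variables.

In $\mathcal T$ we have $K_VK_W=K_{W\otimes V}$. By (1) and (5), $\sigma_{K_V,K_W}=1\otimes c_{V,W}^{-1}$. With the monoidal structure $1\otimes c_{W,V}:K_VK_W\to K_{V\otimes W}$, we obtain an exact braided functor $K:\mathcal C^{\rm rev}\to\mathcal T$.

**Step 3: restoring $\mathcal C$-linearity.** Let $(M,t,b)\in\mathcal T$, and let $s_V:MK_V\to K_VM$ be a $\mathcal C$-linear structure on $M$. Writing out the definitions gives the following.

* The map $b$ is $\mathcal C$-linear in $X$ if and only if $s_V=(K_Vb)^{-1}(\beta^1_V)^{-1}\,b\,(M\beta^1_V)$ at $X\star Y$. By (5), this says $s_V=\sigma_{M,K_V}$.
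* The map $t$ is $\mathcal C$-linear in $Y$ if and only if $s_V=(K_Vt)^{-1}(\beta^2_V)^{-1}\,t\,(M\beta^2_V)$ at $X\star Y$. This says $s_V=\sigma_{K_V,M}^{-1}$.
* The map $t$ is $\mathcal C$-linear in $X$ and $b$ is $\mathcal C$-linear in $Y$ if and only if each $s_V$ is a morphism in $\mathcal T$.

So every object of $\mathcal C_{\mathbb A}$ centralises all $K_V$, and its $\mathcal C$-linear structure is $\sigma_{M,K_V}$.

Conversely, suppose $M$ centralises all $K_V$. Then $s_V=\sigma_{M,K_V}$ is a $\mathcal C$-linear structure by the hexagon, and it satisfies all three conditions. The functor $M\cong L_Z$ is exact, so it is a bimodule. Morphisms of $\mathcal T$ respect $s$ by naturality of $\sigma$. Thus $\mathcal C_{\mathbb A}$ is the centraliser. The other hexagon shows that this identification is monoidal.

**Step 4: $K$ is pivotal.** Since $L$ is faithful and pivotal, it suffices to consider the composite $V\mapsto L_{K_Vu}\in\mathcal E$.

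The functor $L_{K_Vu}$ is $K_V$ with the $\mathcal C$-linear structure that makes $t$ linear in $Y$. By Step 3, this structure is $1\otimes c_{W,V}:X\otimes W\otimes V\to X\otimes V\otimes W$. Hence the maps $c_{X,V}$ identify the composite, as a monoidal functor, with $V\mapsto V\otimes A$, where $A$ acts on the left through $c_{A,V}$.

The two evaluations of $V\otimes A$, followed by the Frobenius form, are the evaluations of $V$ crossed once by the Frobenius pairing of $A$. They are rotations of each other because that pairing is symmetric. So the composite is pivotal.

**Step 5: the ribbon property.** Let $M\in\mathcal C_{\mathbb A}$ correspond to $(Z,\gamma)$. Then
$$t_{u,-}:M\to L_Z,\qquad b_{-,u}:M\to R_Z\tag{6}$$
are isomorphisms of bimodules. In particular $M\in\mathcal E$, and $\gamma:L_Z\to R_Z$ is an isomorphism in $\mathcal E$.

By the Yang–Baxter equation, the induced isomorphism $L_ZL_Z\to R_ZR_Z$ carries $L(\gamma_Z)$ to $R(\gamma_Z)$. Let $\theta^l,\theta^r\in\operatorname{End}(Z)$ be the left and right partial traces of $\gamma_Z$ in $\mathcal M$.

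Both $L$ and $R$ are pivotal, and $R$ reverses products. So the left partial traces in $\mathcal E$ of $L(\gamma_Z)$ and $R(\gamma_Z)$ are $L(\theta^l)$ and $R(\theta^r)$. Hence
$$\gamma\circ L(\theta^l)=R(\theta^r)\circ\gamma.$$
Evaluating at $u$ gives $\theta^l=\theta^r$, which is the ribbon condition [TV, §3.3].

**Step 6: comparison with [MR].** By (2), the isomorphisms (6) carry $t$ to $a:L_ZR_Y\to R_YL_Z$ and $b$ to $a^{-1}:R_ZL_X\to L_XR_Z$, respectively. These are rotatable by (W2). So (T6) and (T7) hold automatically, and the subcategory in Lemma 3.3 is all of $\mathcal C_{\mathbb A}$.

The pivotal structures agree because both are restricted from $\mathcal E$. The braiding of [MR] is $\phi$ times the $\psi$-weighted partial trace of $\Omega_{M,N}$ over $T$ [MR, Rem. 3.7 and §4.2.4]. By (5), $\Omega_{M,N}=\sigma_{M,N}\otimes_A\mathrm{id}_T$. So (O8) identifies that braiding with $\sigma_{M,N}$. ∎

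## 6. Proof of Theorem A

By Proposition 4.1, $\mathcal M$ is a pivotal finite multitensor category. By Proposition 5.1 and simplicity, the unit of $\mathcal Z(\mathcal M)$ has endomorphism algebra $k$. Hence $\mathcal M$ is indecomposable. This proves part 1.

Identify $\mathcal Z(\mathcal M)$ with $\mathcal Z(\mathcal S)$ by (F1). Let $\mathcal K$ be the tensor subcategory of subquotients of the objects $K_V$. Then $\mathcal C_{\mathbb A}=\mathcal K^c$, which proves part 2. By (F2),
$$(\mathcal C_{\mathbb A})'=\mathcal K^c\cap\mathcal K^{cc}=\mathcal K^c\cap\mathcal K=\mathcal K'.$$

Since $K$ is braided, it restricts to $J:\mathcal C'\to\mathcal K'$. By Step 4 above, the bimodule underlying $J(V)$ is $V\otimes A$.

Let $I$ be right adjoint to $K:\mathcal C^{\rm rev}\to\mathcal K$. By (F3), its counit $e_Z:K_{IZ}\to Z$ is epic. For all $V,W\in\mathcal C$, rigidity and adjunction show that the map
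$$\operatorname{Hom}(W,IZ\otimes V)\to\operatorname{Hom}(K_W,Z\otimes K_V),\qquad f\mapsto(e_Z\otimes1)K(f),$$
is bijective.

Take $Z\in\mathcal K'$ and $W=IZ\otimes V$. Since $K$ is braided, this map sends the double braiding and the identity of $W$ to the same morphism. Hence $IZ\in\mathcal C'$.

It follows that $J$ is surjective, with right adjoint the restriction of $I$. In particular $E=I(\mathbf 1)$. Applying (F3) to $J$ gives $\mathcal K'\simeq(\mathcal C')_E$. Applying it to $K$ gives $\operatorname{FPdim}\mathcal K=\operatorname{FPdim}\mathcal C/\operatorname{FPdim}E$. The dimension formula now follows from (F1) and (F2). The modularity criterion follows from the surjectivity of $J$. This proves part 3.

Suppose $\mathcal C$ is modular. Then $\mathcal C_{\mathbb A}$ is modular by part 3. Also $E=\mathbf 1$, because $E\in\mathcal C'$ and $\operatorname{Hom}(\mathbf 1,E)=k$. Consider the braided pivotal tensor functor
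$$\mathcal C^{\rm rev}\boxtimes\mathcal C_{\mathbb A}\to\mathcal Z(\mathcal S),\qquad V\boxtimes M\mapsto K_V\otimes M.$$
The centraliser of its image is $\mathcal K'$, which is trivial. So the functor is surjective by (F2). Both sides have the same Frobenius–Perron dimension, so it is an equivalence. Thus $\mathcal Z(\mathcal S)$ is modular for its induced pivotal structure, and $\mathcal S$ is spherical by (F4). ∎

## 7. Proof of Theorem B

Theorem A gives $1\Rightarrow2$. Assume condition 2, and let $F:\mathcal C^{\rm rev}\to\mathcal Z(\mathcal S)$ be the inclusion of the first factor. It is braided and pivotal. Choose traces $\mathsf t$ on $\mathcal C$ and $\mathsf s$ on $\mathcal S$ as in (F4).

**Step 1: the data.** Make $\mathcal S$ a right $\mathcal C$-module category by $K_VX=X\otimes F(V)$. By [EGNO, §7.10], it is equivalent to the category $\mathcal M$ of left modules over an algebra $A\in\mathcal C$.

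Let $\star$ be the tensor product of $\mathcal S$. Take $\beta^2=\mathrm{id}$, and let $\beta^1_V$ be given by the inverse half-braiding of $F(V)$. Equation (1) holds because $F$ is braided on $\mathcal C^{\rm rev}$. The associator is $\mathcal C$-linear in each variable by the hexagon. By §2.2 we obtain $(T,a)$ satisfying (W1).

**Step 2: a linear form on $A$.** For $f:P\to X$ with $X\in\mathcal M$, let $\tilde f:A\otimes P\to X$ be its $A$-linear extension. If $P\in\mathcal C$ is projective, then $A\otimes P$ is projective in $\mathcal M$. Non-degeneracy of $\mathsf t$ gives a unique map $\xi_P:A\otimes P\to P$ such that
$$\mathsf s_{A\otimes P}(\tilde f)=\mathsf t_P(\xi_Pf)\qquad\text{for all }f:P\to A\otimes P.\tag{7}$$

Cyclicity of the two traces shows that $\xi_P$ is natural in $P$. Their right partial trace properties, and the pivotality of $F$, give $\xi_{P\otimes V}=\xi_P\otimes V$.

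Extend this family to all objects of $\mathcal C$ by projective presentations, and put $\xi=\xi_{\mathbf 1}:A\to\mathbf 1$. For a projective cover $P_0\to\mathbf 1$, naturality with respect to the epimorphism $P_0\otimes V\to V$ gives $\xi_V=\xi\otimes V$.

**Step 3: the form is symmetric Frobenius.** By (7), the map
$$\operatorname{Hom}_A(X,A\otimes P)\to\operatorname{Hom}_{\mathcal C}(X,P),\qquad g\mapsto(\xi\otimes P)g,$$
is the transpose of the bijection $f\mapsto\tilde f$ under the trace pairings. So it is bijective. Injective objects of $\mathcal C$ are projective, so an injective copresentation gives the same conclusion with $\mathbf 1$ in place of $P$. This says that $\xi$ is a Frobenius form.

Let $\mu$ be the product of $A$, let $p=\xi\mu$, and let $p^\circ$ be the pivotal transpose of $p$. Put $Q=A\otimes P$ and take any $f:P\to A\otimes Q$. By (7), cyclicity of $\mathsf s$, and the left partial trace property of $\mathsf t$,
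$$\begin{aligned}
\mathsf t_P((p\otimes P)f)&=\mathsf s_{A\otimes P}\big((\mu\otimes P)\tilde f\big)=\mathsf s_{A\otimes Q}\big(\tilde f(\mu\otimes P)\big)\\
&=\mathsf t_Q\big((p\otimes Q)(A\otimes f)\big)=\mathsf t_P((p^\circ\otimes P)f).
\end{aligned}$$
Hence $p=p^\circ$, and $\xi$ is symmetric.

**Step 4: $L$ and $R$ are pivotal.** Consider a two-sided adjunction $H\dashv H^*\dashv H$ between categories with non-degenerate traces. Both functors preserve projectives. Call the adjunction *tracial* if $h$ and $\epsilon'_PH^*(h)\eta_P$ have the same trace for every projective $P$ and every $h\in\operatorname{End}(HP)$.

Equivalently, the two adjunction bijections
$$\operatorname{Hom}(HP,Q)\cong\operatorname{Hom}(P,H^*Q),\qquad\operatorname{Hom}(Q,HP)\cong\operatorname{Hom}(H^*Q,P)$$
preserve the trace pairings for all projective $P,Q$. This description has three consequences.

* The condition is symmetric in $H$ and $H^*$.
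* It is stable under composition.
* A given adjunction $H\dashv H^*$ extends in at most one way to a tracial two-sided adjunction.

Let $G=A\otimes-:\mathcal C\to\mathcal M$, and let $U:\mathcal M\to\mathcal C$ be the forgetful functor. They are the mutually dual bimodules ${}_AA_{\mathbf 1}$ and ${}_{\mathbf 1}A_A$. Equation (7) says that their adjunction from §2.3 is tracial.

Now let $N=L_X$ or $N=R_X$. It is dualisable because $\mathcal S$ is rigid. It has two two-sided adjunctions: one from §2.3, and one from the duality maps of $X$ in $\mathcal S$. After identifying the right adjoints, they differ by a natural automorphism $\delta$ of $N$. The resulting two-sided adjunctions for $UNG$ differ by $U\delta G$.

The functor $UNG$ is $N\otimes-$ on $\mathcal C$. By pivotality of the bicategory in §2.3, its first adjunction is given by the duality maps of the object $N\in\mathcal C$. This adjunction is tracial by the left partial trace property of $\mathsf t$. Its second adjunction is a composite of tracial ones, by the left or right partial trace property of $\mathsf s$.

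Uniqueness gives $U\delta G=\mathrm{id}$. Since $U$ is faithful and every module is a quotient of a free one, $\delta=\mathrm{id}$. So $L$ and $R$ are pivotal.

**Step 5: conclusion.** By Proposition 4.1, $\mathbb A=(A,T,a)$ is a weak orbifold datum. By the choice of $\beta^1$ and $\beta^2$, the object $K_V\in\mathcal Z(\mathcal S)$ is isomorphic to $F(V)$.

Proposition 5.1 therefore identifies $\mathcal C_{\mathbb A}$, as a ribbon category, with the centraliser of $\mathcal C^{\rm rev}$ in $\mathcal C^{\rm rev}\boxtimes\mathcal D$. This centraliser contains $\mathcal D$ and has the same Frobenius–Perron dimension by (F2). So it equals $\mathcal D$. In particular, $\mathbb A$ is simple. ∎

## 8. Proof of Theorem C

Here $\mathcal M$ is semisimple, since $\mathcal C$ is semisimple and $A$ is separable. For a module $X$ and a bimodule $N$, put
$$d(X)=\operatorname{tr}_{\mathcal C}(\psi^2|_X),\qquad\operatorname{Tr}N=\operatorname{tr}_{\mathcal C}(\psi_l^2\psi_r^2|_N).$$
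Closing (O8) with a $Y$-loop gives
$$\operatorname{Tr}L_Y=\phi^{-1}d(Y).\tag{8}$$
Since $L_u\cong A$, it follows that $d(u)=\phi\operatorname{tr}_{\mathcal C}\psi^4$.

If $X$ is simple, then $d(X)\neq0$. Indeed, take an endomorphism of $X$ in $\mathcal C$ with non-zero trace. Averaging over the symmetric $\Delta$-separable algebra $A$ preserves the trace and produces an $A$-linear map, which is a scalar. So $\dim_{\mathcal C}X\ne0$. Moreover, $\psi^2$ acts on $X$ by a non-zero scalar $\psi_X^2$.

By adjunction, $\dim_{\mathcal C}X=\sum_{V\in\operatorname{Irr}\mathcal C}[A\otimes V:X]\dim V$. Therefore
$$\sum_{X\in\operatorname{Irr}\mathcal M}d(X)d(NX)=\sum_V\dim V\sum_X[A\otimes V:X]\,\psi_X^2\,d(NX)=\operatorname{Dim}\mathcal C\cdot\operatorname{Tr}N.\tag{9}$$

Write $u=\bigoplus u_i$, $w_i=d(u_i)\ne0$, $\mathcal S=\mathcal M_{11}$ and $D=\operatorname{Dim}\mathcal S$. The number $d(X)$ is the left dimension of $X$ as an $A$-$\mathbf 1$-bimodule. Left dimensions compose, and $L,R$ are pivotal. So for $X\in\mathcal M_{hi}$, $Y\in\mathcal M_{ij}$ and $Z\in\mathcal M_{jm}$,
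$$d(X\star Y)=d(X)\dim_rY,\qquad d(Y\star Z)=\dim_l(Y)\,d(Z),$$
where $\dim_l$ and $\dim_r$ are the two dimensions in $\mathcal M$. In particular,
$$d(Y)=w_i\dim_rY=w_j\dim_lY.$$
Hence $\mathcal S$ is a spherical fusion category, and $d=w_1\dim$ on $\mathcal S$.

Choose a simple $Y\in\mathcal M_{j1}$. Frobenius reciprocity gives
$$\sum_{X\in\operatorname{Irr}\mathcal M_{1j}}d(X)\,d(X\star Y)=\sum_{X'\in\operatorname{Irr}\mathcal S}d(X')\,d(X'\star Y^\vee).$$
The left side is $d(Y)w_j^{-1}\sum_Xd(X)^2$, and the right side is $d(Y)w_1D$. So $\sum_{X\in\operatorname{Irr}\mathcal M_{1j}}d(X)^2=w_1w_jD$.

Sum over $j$, and compare with (8) and (9) for $N=L_{u_1}$. This gives $w_1d(u)D=\phi^{-1}w_1\operatorname{Dim}\mathcal C$, that is,
$$D\,\phi^2\operatorname{tr}_{\mathcal C}\psi^4=\operatorname{Dim}\mathcal C.\tag{10}$$
So $D$ and $\operatorname{tr}_{\mathcal C}\psi^4$ are non-zero.

The centre of a spherical fusion category of dimension $D\neq0$ is a modular fusion category of dimension $D^2$ [Mü1, Thm. 1.2]. In a modular fusion category, the dimensions of a fusion subcategory and its centraliser multiply to the total dimension [Mü2, Thm. 3.2]. Hence $\mathcal C_{\mathbb A}=\mathcal K^c$ is fusion, and
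$$\operatorname{Dim}\mathcal K\cdot\operatorname{Dim}\mathcal C_{\mathbb A}=D^2.\tag{11}$$

Finally, $I$ is a $\mathcal C$-module functor and $K$ is pivotal, so $I$ commutes with partial traces over objects of $\mathcal C$. Thus $\operatorname{tr}I(f)=\dim(E)\operatorname{tr}f$ for $f\in\operatorname{End}(K_V)$. Every $Z\in\mathcal K$ is a summand of some $K_V$, so $\dim IZ=\dim E\cdot\dim Z$. Therefore
$$\operatorname{Dim}\mathcal C=\sum_{V,Z}\dim V\,[K_V:Z]\dim Z=\sum_Z\dim IZ\cdot\dim Z=\dim E\cdot\operatorname{Dim}\mathcal K.$$
Combining this with (10) and (11) proves the theorem. ∎

## 9. Sharpness

**Weak data are necessary in Theorem B.** By Theorem C, simple orbifold data in $\mathrm{Vec}$ produce only semisimple categories. Weak data in $\mathrm{Vec}$ produce $\mathcal Z(\mathcal S)$ for every spherical finite tensor category $\mathcal S$. So the theorem of [Mul] does not extend to non-semisimple categories with the original axioms.

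**The algebra $E$ can be non-trivial.** Let $G$ be a non-trivial finite group and $\mathcal C=\operatorname{Rep}G$. The function algebra $A=k^G$ gives an orbifold datum with $T=A$, $\psi=\mathrm{id}$ and $\phi=1$, as in [MR, §4.1]. Here $\mathcal M\simeq\mathrm{Vec}$, so $\mathcal C_{\mathbb A}\simeq\mathrm{Vec}$ and $E=k^G$. Thus a degenerate category can have a modular orbifold, and the factor $\dim E$ in Theorem C is needed.

**Semisimplicity is needed in Theorem C.** Suppose $\operatorname{char}k$ divides $|G|$. The same algebra, viewed in the modular category $\mathcal Z(\mathrm{Vec}_G)$, gives a simple orbifold datum with $\operatorname{tr}\psi^4=|G|=0$. Theorem A applies to it, although the denominator in the formula of [MR] vanishes.
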